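# The flat spectral determinant in genus two, by interlacing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalvin recently evaluated the determinant of the Laplacian for the flat metric $|\omega|^2$ on a bielliptic curve of genus two, where $\omega$ is a holomorphic one-form with simple zeros. We give a shorter proof, which works on every curve of genus two. Split functions into even and odd ones under the hyperelliptic involution. The odd Green operator has the same eigenvalues as the even Green operator compressed to a hyperplane. Cramer's rule then gives the ratio of the odd and even determinants, and the even determinant is that of a flat sphere.

## 1. Results and previous work

Throughout, $\Delta$ is the Friedrichs Laplacian and $\det\Delta=e^{-\zeta'(0)}$, where $\zeta$ is the zeta function of the nonzero eigenvalues. The Riemann zeta function is $\zeta_R$, and $d^2u$ is Lebesgue measure on $\mathbb C$.

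For $\lambda\ne0,1$, let
$$
A(\lambda)=\int_{\mathbb C}\frac{d^2u}{|u(1-u)(\lambda-u)|}
=2\pi^2\,\mathrm{Re}\Big(\overline{\lambda^{-1/2}F(\lambda^{-1})}\,F(1-\lambda)\Big). \tag{1}
$$
Here $F={}_2F_1(\frac12,\frac12;1;\cdot)$, and the factors are continued analytically from $\lambda>1$. The second equality is classical, and we recall its proof in §4.

**Theorem A** (Kalvin [1, Theorem 1.1]). *Let $a,b\in\mathbb C\setminus\{0,1\}$ be distinct. Equip the curve $X:\ y^2=(x^2-1)(x^2-a)(x^2-b)$ with the metric $|\omega|^2$, where $\omega=2(c_0+c_1x)\,dx/y$ and*
$$
P=(c_0^2-c_1^2)(c_0^2-ac_1^2)(c_0^2-bc_1^2)\neq0 .
$$
*Put $\lambda_1=\frac{b-1}{a-1}$ and $\lambda_2=\frac{a(1-b)}{a-b}$. Then*
$$
\frac{\det\Delta}{\operatorname{Area}X}
=\frac{e^{6\zeta_R'(-1)}}{8\pi^3}\,|ab|^{-1/6}|P|^{1/12}\prod_{j=1}^2|\lambda_j(\lambda_j-1)|^{1/3}A(\lambda_j),
$$
$$
\operatorname{Area}X=\frac{4|c_0|^2}{|a-b|}A(\lambda_2)+\frac{4|c_1|^2}{|a-1|}A(\lambda_1).
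$$

### Previous work

Kokotov and Korotkin [3] expressed the determinant for a metric $|\omega|^2$, in any genus, through a tau-function, up to an undetermined constant. Theorem A includes the constant, and [1] uses it to normalize their formula on the principal stratum.

The proof in [1] is the only one I know. It uses a Klein four-group to reduce the determinant of one symmetric metric to four determinants, two on spheres and two on tori. These are evaluated with the formula for flat spheres, the Kronecker limit formula, theta-function identities, and the singular anomaly formula of [2] in genus one. The singular anomaly formula in genus two then gives the result for general $\omega$.

### What is new

Of these ingredients we keep only the formula for flat spheres, and we use it once. All the others are replaced by Proposition 1, an identity between the odd and even determinants with a direct elementary proof. It treats every $\omega$ at once and needs no elliptic involution. So the same argument proves the following more general formula.

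Let $f=\sum_{j=0}^6f_jx^j$ have six distinct roots $e_i$, and let $\operatorname{Disc}f=f_6^{10}\prod_{i<j}(e_i-e_j)^2$. On the curve $X:\ y^2=f(x)$, let $N$ be the Gram determinant of $dx/y$ and $x\,dx/y$ for the inner product $(\alpha,\beta)=\frac i2\int_X\alpha\wedge\bar\beta$.

**Theorem B.** *Let $\omega=2(c_0+c_1x)\,dx/y$ and $P=\sum_jf_j(-c_0)^jc_1^{6-j}$. Suppose that $P\ne0$, that is, $\omega$ has two simple zeros. Then, for the metric $|\omega|^2$,*
$$
\frac{\det\Delta}{\operatorname{Area}X}
=\frac{e^{6\zeta_R'(-1)}}{16\pi^3}\,|\operatorname{Disc}f|^{1/6}\,|P|^{1/12}\,N. \tag{2}
$$

Two ideas in the proof have precedents in the work of Hillairet, Kokotov and Korikov [4, 5, 6]. One is that the Cauchy–Riemann operator makes two self-adjoint extensions of a conical Laplacian almost isospectral. The other is that determinants of different extensions can be compared through the asymptotics of a finite perturbation determinant. Our observation is that in genus two, after splitting by parity, these ideas relate the two halves of the Friedrichs spectrum itself, through a single scalar function. We use no result from those papers.

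### The quoted formula

Besides textbook analysis, we use one result. It is the genus-zero formula of Aurell and Salomonson [7], proved rigorously in [2, §3.2, Proposition 3.3].

**Flat spheres.** *Let $p_j\in\mathbb C$ be distinct, $\beta_j>-1$, $\sum\beta_j=-2$ and $c\neq 0$. For the metric $|c|^2\prod_j|x-p_j|^{2\beta_j}|dx|^2$ on $\mathbb P^1$, the zeta function is regular at $0$, and*
$$
\log\frac{\det\Delta}{\operatorname{Area}}
=\frac16\sum_j\frac{\beta_j\,\phi(p_j)}{\beta_j+1}-\frac13\log|c|-\sum_jC(\beta_j)
+\frac16-\frac43\log2-4\zeta_R'(-1)-\log\pi. \tag{3}
$$
*Here $\phi(p_j)=\log|c|+\sum_{i\ne j}\beta_i\log|p_j-p_i|$, and $C$ is an explicit function with the values* [2, §1.1]
$$
C(1)=-\zeta_R'(-1)-\tfrac1{12}\log2-\tfrac1{12},\qquad
C(-\tfrac12)=-\zeta_R'(-1)-\tfrac16\log2+\tfrac1{24}.
$$

## 2. The odd determinant from the even one

Let $X$ have genus two, and let $\omega$ be a holomorphic one-form with two simple zeros. Put $dA=\frac i2\omega\wedge\bar\omega$ and $H=L^2(X,dA)$.

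The Dirichlet integral $E(u)=\int|\nabla u|^2dA$ is conformally invariant, and points have zero capacity. Hence the form domain of $\Delta$ is the ordinary Sobolev space $W=W^{1,2}(X)$ of the smooth surface $X$. Smooth functions vanishing near any given finite set are dense in $W$. The spectrum is discrete by Rellich's theorem.

The hyperelliptic involution $h$ changes the sign of every holomorphic one-form, so it is an isometry. It exchanges the two zeros of $\omega$. We write $H_\pm$, $W_\pm$ and $\Delta_\pm$ for the even and odd parts. Let $\mu_1\le\mu_2\le\cdots$ be the nonzero eigenvalues of $\Delta_+$, and let $\nu_1\le\nu_2\le\cdots$ be the eigenvalues of $\Delta_-$.

Choose a holomorphic one-form $\eta\neq0$ orthogonal to $\omega$, and set
$$
v=\eta/\omega .
$$
Then $v$ is a nonconstant even meromorphic function, with $\|v\|^2=(\eta,\eta)$ and $v\perp1$ in $H$.

At each zero $Q$ of $\omega$, choose a coordinate $t$ centred at $Q$ with $\omega=d(t^2)$. The distance to $Q$ is $r=|t|^2$, and radial functions are integrated against $4\pi r\,dr$. Near $Q$,
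$$
v=R_Q/t+\text{holomorphic}.
$$
The number $\rho=|R_Q|^2=\lim_{r\to0}r|v|^2$ is the same at both zeros, by symmetry. It is positive because $v$ must have a pole.

**Proposition 1.** *The spectra interlace, $\mu_n\le\nu_n\le\mu_{n+1}$, and*
$$
\frac{\det\Delta_-}{\det\Delta_+}=\frac{\|v\|^2}{8\pi\rho}.
$$

*Proof.* Let $H_0=\{\psi\in H_+:\psi\perp1\}$, and let $G$ be the inverse of $\Delta_+$ on $H_0$. Let $K=\{\psi\in H_0:\psi\perp v\}$. The *compression* of an operator to $K$ is its restriction to $K$ followed by orthogonal projection onto $K$.

**Step 1. The compression of $G$ to $K$ has eigenvalues $1/\nu_n$.**

Define $D:W\to H$ by $Du=2\,\partial u/\omega$. For smooth $u$ and $\varphi$, Stokes' theorem gives $\int du\wedge d\bar u=0$ and $\int d(\varphi u\,\bar\omega)=0$. These identities say that
$$
\|Du\|^2=E(u),\qquad \int (D\varphi)\,u\,dA=-\int\varphi\,Du\,dA. \tag{4}
$$
Both extend to $W$ by density.

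Multiplication by $\omega$ identifies $H$ isometrically with the square-integrable $(1,0)$-forms. By the Hodge decomposition, that space is the orthogonal sum of $\partial W$ and the holomorphic forms. The latter are spanned by $\omega$ and $\eta$, so
$$
H=DW\oplus\operatorname{span}\{1,v\}.
$$
Now $D$ reverses parity, because $h^*\omega=-\omega$, and its kernel consists of the constants. Therefore $DW_+=H_-$, and $D:W_-\to K$ is a bijection.

Take $0\neq\varphi\in W_-$ and put $\psi=D\varphi$. With suprema over nonconstant $u\in W_+$,
$$
\langle G\psi,\psi\rangle
=\sup_u\frac{|\int\psi u\,dA|^2}{E(u)}
=\sup_u\frac{|\int\varphi\,Du\,dA|^2}{\|Du\|^2}
=\|\varphi\|^2 .
$$
The first equality is Cauchy–Schwarz for the form $E$, with the supremum attained at $\bar u=G\psi$. The second is (4). The third holds because $Du$ runs over all nonzero elements of $H_-$. Since also $\|\psi\|^2=E(\varphi)$, we get
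$$
\frac{\langle G\psi,\psi\rangle}{\|\psi\|^2}=\frac{\|\varphi\|^2}{E(\varphi)} .
$$
The min–max principle now proves the claim. It also gives the interlacing, since $K$ has codimension one in $H_0$.

**Step 2. For $\tau\ge0$,**
$$
\Phi(\tau):=\frac{\langle(1+\tau G)^{-1}v,v\rangle}{\|v\|^2}
=\prod_{n\ge1}\frac{1+\tau/\nu_n}{1+\tau/\mu_n}. \tag{5}
$$

This is the classical Weinstein–Aronszajn identity, and we include the proof. Let $T\ge0$ be a compact operator on $H_0$ with eigenvalues $g_1\ge g_2\ge\cdots$. Let $g_1'\ge g_2'\ge\cdots$ be the eigenvalues of its compression to $K$. If $T$ has finite rank, Cramer's rule on the span of $v$ and the range of $T$ gives
$$
\frac{\langle(1+T)^{-1}v,v\rangle}{\|v\|^2}=\prod_n\frac{1+g_n'}{1+g_n}.
$$
Apply this to the spectral truncations of $\tau G$. They converge to $\tau G$ in norm, so the left side and each factor on the right converge. Since $g_{n+1}\le g'_n\le g_n\le\tau/\mu_n$, the product over $n\ge m$ lies between $(1+\tau/\mu_m)^{-1}$ and $1$ for every truncation. We may therefore pass to the limit, and Step 1 gives (5).

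**Step 3. For some $\varepsilon>0$, as $k\to+\infty$,**
$$
\Phi(k^2)=\frac Bk+O(e^{-\varepsilon k}),\qquad B=\frac{8\pi\rho}{\|v\|^2}. \tag{6}
$$

Near a zero of $\omega$ we have $\Delta=-|t|^{-2}\partial_t\partial_{\bar t}$. Direct differentiation gives
$$
(\Delta+k^2)\frac{e^{-kt\bar t}}{t}=0\qquad(t\ne0).
$$
Fix a small $\varepsilon>0$ and a smooth cutoff $\chi(r)$, equal to $1$ for $r\le\varepsilon$ and to $0$ for $r\ge2\varepsilon$. Define
$$
u=\chi(r)\,e^{-kr}R_Q/t
$$
near each of the two zeros $Q$, and $u=0$ elsewhere. The function $q=(\Delta+k^2)u$, computed pointwise away from the zeros, is supported where $\varepsilon\le r\le2\varepsilon$. It satisfies $\|q\|=O(ke^{-\varepsilon k})$.

The difference $v-u$ is smooth on all of $X$, because $(1-e^{-kt\bar t})/t$ is a power series in $t$ and $\bar t$. Since $v$ is harmonic away from its poles,
$$
(\Delta+k^2)(v-u)=k^2v-q\in H .
$$
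By Green's formula on the smooth surface $X$, the function $v-u$ therefore lies in the domain of the Friedrichs Laplacian. Hence
$$
(1+k^2G)^{-1}v=v-k^2(\Delta+k^2)^{-1}v=u-(\Delta+k^2)^{-1}q .
$$
The last term has norm at most $\|q\|/k^2=O(e^{-\varepsilon k})$. On each circle $|t|=\text{const}$, the holomorphic part of $v$ is orthogonal to $1/t$. Summing over the two zeros, we find
$$
\langle u,v\rangle=2\int_0^\infty\chi(r)\,e^{-kr}\,\frac{\rho}{r}\;4\pi r\,dr=\frac{8\pi\rho}{k}+O(e^{-\varepsilon k}).
$$
This proves (6).

**Step 4. The zeta functions.**

The series
$$
\zeta_-(s)-\zeta_+(s)=\sum_n(\nu_n^{-s}-\mu_n^{-s})=-s\sum_n\int_{\mu_n}^{\nu_n}\xi^{-s-1}d\xi
$$
is holomorphic for $\operatorname{Re}s>0$, because the intervals $(\mu_n,\nu_n)$ are disjoint. For $0<s<1$ and $\mu>0$,
$$
\mu^{-s}=\frac{s\sin\pi s}{\pi}\int_0^\infty\log(1+\tau/\mu)\,\tau^{-s-1}d\tau .
$$
All factors in (5) are at most $1$, so monotone convergence gives
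$$
\zeta_-(s)-\zeta_+(s)=\frac{s\sin\pi s}{\pi}\int_0^\infty\log\Phi(\tau)\,\tau^{-s-1}d\tau .
$$
As $\tau\to0$ we have $\log\Phi(\tau)=O(\tau)$. As $\tau\to\infty$, (6) gives $\log\Phi(\tau)=-\frac12\log\tau+\log B+O(1/\tau)$. Splitting the integral at $\tau=1$ shows that it equals $-\frac1{2s^2}+\frac{\log B}s$ plus a function holomorphic in $|s|<1$. Thus $\zeta_--\zeta_+$ continues holomorphically to $0$, with
$$
\zeta_-(s)-\zeta_+(s)=-\tfrac12+s\log B+O(s^2).
$$
Therefore $\det\Delta_-/\det\Delta_+=1/B$. ∎

## 3. Proof of Theorem B

**Normalization.** Translations of $x$ and the inversion $(x,y)\mapsto(1/x,\,y/x^3)$, applied when $f(0)\ne0$, preserve each of $\operatorname{Disc}f$, $P$ and $N$. The inversion replaces $(c_0,c_1)$ by $(-c_1,-c_0)$. The rescaling $y\mapsto\kappa y$ multiplies the three quantities by $\kappa^{20}$, $\kappa^8$ and $|\kappa|^{-4}$ respectively.

The right side of (2) is unchanged in each case. So we may assume that $f$ is monic and $c_1\ne0$. Then
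$$
\omega=c\,(x-p)\frac{dx}y,\qquad c=2c_1,\qquad p=-\frac{c_0}{c_1},\qquad c^6f(p)=64P .
$$

**The ratio.** Let $\eta$ be the component of $dx/y$ orthogonal to $\omega$. Then $\operatorname{Area}X\cdot\|v\|^2$ is the Gram determinant of $\omega$ and $dx/y$, which equals $|c|^2N$. Near either zero of $\omega$,
$$
v=\frac1{c(x-p)}+\text{const},\qquad r\sim\frac{|c|\,|x-p|^2}{2|f(p)|^{1/2}} .
$$
So $1/\rho=2|c|\,|f(p)|^{1/2}$, and Proposition 1 gives
$$
\frac{\det\Delta_-}{\det\Delta_+}=\frac{2\,|P|^{1/2}N}{\pi\operatorname{Area}X}. \tag{7}
$$

**The even part.** The quotient $X/h$ is the $x$-sphere with the metric
$$
|c|^2|x-p|^2\prod_{i=1}^6|x-e_i|^{-1}|dx|^2,
$$
of area $\frac12\operatorname{Area}X$. Smooth functions on the sphere vanishing near $p,e_1,\dots,e_6$ pull back to a dense subspace of $W_+$. Pullback doubles both the squared norm and the Dirichlet integral. Hence $\Delta_+$ is unitarily equivalent to the Friedrichs Laplacian of this sphere.

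Apply (3), with order $1$ at $p$ and order $-\frac12$ at each $e_i$. We have
$$
\phi(p)=\log|c|-\tfrac12\log|f(p)|,\qquad
\sum_i\phi(e_i)=\log|64P|-\tfrac12\log|\operatorname{Disc}f| .
$$
The first two terms of (3) add up to
$$
\tfrac1{12}\phi(p)-\tfrac16\sum_i\phi(e_i)-\tfrac13\log|c|
=\tfrac1{12}\log|\operatorname{Disc}f|-\tfrac5{24}\log|64P| .
$$
The remaining terms add up to $3\zeta_R'(-1)-\frac14\log2-\log\pi$. Therefore
$$
\det\Delta_+=\frac{\operatorname{Area}X}{2}\cdot\frac{e^{3\zeta_R'(-1)}}{2^{3/2}\pi}\,|\operatorname{Disc}f|^{1/12}|P|^{-5/24}. \tag{8}
$$
Since $\det\Delta=\det\Delta_+\det\Delta_-$, multiplying (7) by the square of (8) gives (2). ∎

## 4. Proof of Theorem A

Take $f(x)=g(x^2)$ with $g(z)=(z-1)(z-a)(z-b)$. The quantity $P$ of Theorem B is then that of Theorem A, and
$$
|\operatorname{Disc}f|=64\,|ab|\,|(a-1)(b-1)(a-b)|^4 .
$$

The forms $dx/y$ and $x\,dx/y$ have opposite parity under $x\mapsto-x$, so they are orthogonal. To compute their norms, substitute $z=x^2$. Then put $u=\frac{z-1}{a-1}$ in the first integral below and $u=\frac{(1-b)z}{z-b}$ in the second:
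$$
\Big\|\frac{x\,dx}y\Big\|^2=\int_{\mathbb C}\frac{d^2z}{|g(z)|}=\frac{A(\lambda_1)}{|a-1|},\qquad
\Big\|\frac{dx}y\Big\|^2=\int_{\mathbb C}\frac{d^2z}{|z\,g(z)|}=\frac{A(\lambda_2)}{|a-b|}.
$$
This gives the stated formula for $\operatorname{Area}X=(\omega,\omega)$. It also gives
$$
N=\frac{A(\lambda_1)A(\lambda_2)}{|(a-1)(a-b)|}.
$$
Since
$$
\prod_{j=1}^2|\lambda_j(\lambda_j-1)|=\frac{|ab|\,|b-1|^2}{|(a-1)(a-b)|},
$$
we obtain
$$
|\operatorname{Disc}f|^{1/6}N=2\,|ab|^{-1/6}\prod_{j=1}^2|\lambda_j(\lambda_j-1)|^{1/3}A(\lambda_j).
$$
Substituting this into (2) gives the determinant formula of Theorem A.

It remains to recall the second equality in (1). For $\lambda>1$, a primitive of $du/\sqrt{u(1-u)(\lambda-u)}$ maps the upper half-plane onto a rectangle. By Euler's integral for $F$, the images of $[0,1]$ and $[1,\lambda]$ have lengths
$$
I=\pi\lambda^{-1/2}F(\lambda^{-1}),\qquad J=\pi F(1-\lambda).
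$$
So $2I$ and $2iJ$ form a positively oriented basis of the period lattice, and they remain one under analytic continuation in $\lambda$. The corresponding torus has area $4\operatorname{Re}(\bar IJ)$ and covers the $u$-sphere twice. Hence $A(\lambda)=2\operatorname{Re}(\bar IJ)$, which is (1). ∎
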